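\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\la}{\lambda}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}

\title{A short proof of the Dousse--Hardiman--Konan partition identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{integer partitions, Rogers--Ramanujan type identities, grounded partitions, Jacobi's triple product}
\subjclass[2020]{05A15, 05A17, 05A30, 11P84}

\begin{document}

\begin{abstract}
  We give an elementary proof, at all levels, of the partition identities which Dousse, Hardiman and Konan obtained from perfect crystals of $A_1^{(1)}$. With a bound on the number of parts, the generating function is a single alternating sum, as one checks by telescoping. Jacobi's triple product identity, the only result we quote, then gives the infinite products.
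\end{abstract}

\maketitle

\section{Introduction and statement of results}

Many partition identities were first found in the representation theory of affine Lie algebras, and it is natural to ask afterwards how much of that theory they really need. This paper is about a family of identities which turns out to need none.

Recall that a partition of $m$ is a way of writing $m$ as a sum of positive integers, called parts, listed in non-increasing order. For $k\in\Z_{\geq 0}\cup\{\infty\}$ we write
$$
(a;q)_k:=\prod_{h=0}^{k-1}(1-aq^h),\qquad (a_1,\dots,a_j;q)_k:=(a_1;q)_k\cdots(a_j;q)_k .
$$
The model for the subject is the following pair of identities \cite{RR19,Sch17}.

\begin{theo}[Rogers--Ramanujan identities]
  For $i\in\{0,1\}$, the partitions whose parts differ by at least $2$ and are at least $2-i$ have generating function $1/(q^{2-i},q^{3+i};q^5)_\infty$.
\end{theo}

Gordon \cite{Gor61}, Andrews \cite{And74} and Bressoud \cite{Bre79} extended these identities to arbitrary moduli, and Lepowsky and Wilson \cite{LW84} proved them with standard modules of $A_1^{(1)}$. Another study of these modules led Meurman and Primc \cite{MP99} to a family of coloured partition identities. Dousse, Hardiman and Konan \cite{DHK25} later found companions to this family, in which the difference conditions are given by absolute values.

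\medskip
To state their result, fix an integer $n\geq 0$, the level. Consider non-empty finite sequences $(\la_1,\dots,\la_s)$ of non-negative integers, where the part $\la_k$ carries a colour $c_{u_k}$ with $u_k\in\{0,\dots,n\}$. The weight of such a sequence is the sum of its parts, and $d_{c_j}$ stands for a part of size $d$ and colour $c_j$. The sequence belongs to $\C_n$ if
$$\la_k-\la_{k+1}=|u_k-u_{k+1}|\qquad(1\leq k<s),$$
and to $\C_n^{\geq}$ if $\la_k-\la_{k+1}\geq|u_k-u_{k+1}|$ for the same values of $k$.

\begin{theo}[Dousse--Hardiman--Konan]\label{th:main}
  Let $0\leq i\leq n$. Among the partitions of weight $m$ ending with $0_{c_i}$, let $C_{i,n}(m)$ count those in $\C_n$ whose penultimate part, if any, is not coloured $c_i$, and let $C^{\geq}_{i,n}(m)$ count those in $\C_n^{\geq}$ whose penultimate part, if any, is not $0_{c_i}$. Then
  \begin{align}
    \sum_{m\geq 0} C_{i,n}(m)q^m &= \frac{(q^{i+1},q^{n-i+1},q^{n+2};q^{n+2})_\infty}{(q;q^2)_\infty(q;q)_\infty},\label{eq:main1}\\
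    \sum_{m\geq 0} C_{i,n}^{\geq}(m)q^m &= \frac{(q^{i+1},q^{n-i+1},q^{n+2};q^{n+2})_\infty}{(q;q^2)_\infty(q;q)^2_\infty}.\label{eq:main2}
  \end{align}
\end{theo}

The proof in \cite{DHK25} matches these partitions with paths in a perfect crystal, and then compares the crystal character formula of \cite{KMN92} with the Weyl--Kac formula. Han \cite{Han26} has recently carried out such a comparison in all classical affine types. Kanade and Russell \cite{KR25} gave other proofs, by relating the partitions to two-rowed tight cylindric partitions. They take the product formula for the latter from the theory of principally specialised characters. It can also be deduced from the enumeration of all cylindric partitions \cite{GK97,Bor07,FW16}. At level $2$, Dombos and Jang \cite{DJ25} found bijective proofs.

\medskip
The proof given here uses no characters, no cylindric partitions and no other auxiliary family of objects. It consists in verifying a bounded form of Theorem \ref{th:main} by induction on the bound.

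\begin{theo}\label{th:finite}
  Let $0\leq i\leq n$ and $L\geq 0$. The partitions counted by $C_{i,n}$ which have at most $L$ positive parts have generating function
  \begin{equation}\label{eq:finite}
    (q^2;q^2)_L\sum_{k=-L}^{L}\frac{(-1)^kq^{(n+2)\binom k2+(i+1)k}}{(q;q)_{L+k}(q;q)_{L-k}}.
  \end{equation}
  For those counted by $C^{\geq}_{i,n}$, the generating function is \eqref{eq:finite} divided by $(q;q)_L$.
\end{theo}

\begin{rem}
  The sum in \eqref{eq:finite} is not new. It generates two-rowed cylindric partitions with entries at most $L$, by the formula of Gessel and Krattenthaler \cite{GK97} (see also \cite[Theorem~2]{FW16}), which extends work of Burge \cite{Bur93} on partition pairs. Theorem \ref{th:finite} could therefore also be extracted from that formula and \cite{KR25}, where a functional equation closely related to \eqref{eq:rec} below appears. What we contribute is the direct verification in Proposition \ref{prop:sum}, which makes these results unnecessary. The general plan, namely to check a recurrence for a finite alternating sum and then let the bound grow, goes back to Schur \cite{Sch17}.
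\end{rem}

Section \ref{sec:background} fixes notation and states the triple product identity. Both theorems are proved in Section \ref{sec:proof}.

\section{Background on $q$-series and grounded partitions}
\label{sec:background}

We adopt the usual convention that $1/(q;q)_h=0$ for $h<0$, so that
\begin{equation}\label{eq:shift}
  \frac{1-q^h}{(q;q)_h}=\frac{1}{(q;q)_{h-1}}\qquad\text{for all }h\in\Z.
\end{equation}
We also need the following classical identity \cite[Theorem 2.8]{And76}, where $\binom k2=k(k-1)/2$ for all $k\in\Z$.

\begin{theo}[Jacobi's triple product identity]\label{th:jtp}
  For $|x|<1$ and $z\neq 0$,
  $$\sum_{k\in\Z}(-1)^kx^{\binom k2}z^k=(z,x/z,x;x)_\infty .$$
\end{theo}

The partitions of Theorem \ref{th:main} are called \emph{grounded} in \cite{DHK25}. It is convenient to pad them with zeros to a fixed length.

\begin{deff}
  For $L\geq0$ and $0\leq i\leq n$, let $\Pp_L(i)$ (resp.\ $\Pp^{\geq}_L(i)$) be the set of all elements of $\C_n$ (resp.\ $\C_n^{\geq}$) with exactly $L+1$ parts, the last being $0_{c_i}$. No condition is imposed on the penultimate part. Let $F_L(i)$ (resp.\ $F_L^{\geq}(i)$) be the generating function of this set by weight.
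\end{deff}

In an element of $\C_n^{\geq}$ ending with $0_{c_i}$, the difference conditions force every part of size $0$ to have colour $c_i$. In an element of $\C_n$ ending with $0_{c_i}$, a penultimate part of colour $c_j$ has size $|i-j|$. Hence both conditions on the penultimate part in Theorem \ref{th:main} say that the last part is the only part of size $0$. Deleting the surplus copies of $0_{c_i}$ thus shows that $F_L(i)$ and $F_L^{\geq}(i)$ are the two generating functions in Theorem \ref{th:finite}. A partition of $m$ has at most $m$ positive parts, so, coefficient by coefficient,
\begin{equation}\label{eq:limit}
  \sum_{m\geq0}C_{i,n}(m)q^m=\lim_{L\to\infty}F_L(i),\qquad
  \sum_{m\geq0}C^{\geq}_{i,n}(m)q^m=\lim_{L\to\infty}F^{\geq}_L(i).
\end{equation}

\section{Grounded partitions of level $n$ with a bounded number of parts}
\label{sec:proof}

We begin with the recurrence on the partition side.

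\begin{prop}\label{prop:rec}
  Let $0\leq i\leq n$. We have $F_0(i)=F_0^{\geq}(i)=1$ and, for $L\geq1$,
  \begin{equation}\label{eq:rec}
    F_L(i)=\sum_{j=0}^nq^{L|i-j|}F_{L-1}(j),\qquad
    F^{\geq}_L(i)=\frac{1}{1-q^L}\sum_{j=0}^nq^{L|i-j|}F^{\geq}_{L-1}(j).
  \end{equation}
\end{prop}

\begin{proof}
  For $L=0$ the only partition is $(0_{c_i})$. For $L\geq 1$, take an element of $\Pp_L(i)$ (resp.\ $\Pp_L^{\geq}(i)$) with penultimate part $d_{c_j}$. Delete its last part and subtract $d$ from the $L$ other parts. This lowers the weight by $Ld$, and for fixed $d$ and $j$ it is a bijection onto $\Pp_{L-1}(j)$ (resp.\ $\Pp^{\geq}_{L-1}(j)$). It remains to sum over $j$ and over $d=|i-j|$ (resp.\ $d\geq|i-j|$).
\end{proof}

For integers $r,s,a$, define the finite sum
$$
S_{r,s}(a):=\sum_{k\in\Z}\frac{(-1)^kq^{(n+2)\binom k2+(a+1)k}}{(q;q)_{r+k}(q;q)_{s-k}},
$$
so that \eqref{eq:finite} equals $(q^2;q^2)_L\,S_{L,L}(i)$. The next proposition is the heart of the proof.

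\begin{prop}\label{prop:sum}
  For $L\geq1$ and $0\leq i\leq n$,
  $$(1-q^{2L})\,S_{L,L}(i)=\sum_{j=0}^nq^{L|i-j|}S_{L-1,L-1}(j).$$
\end{prop}

\begin{proof}
  Multiplying the $k$-th term of $S_{r,s}(a)$ by $1-q^{r+k}$, or by $1-q^{s-k}$, and using \eqref{eq:shift}, we get
  \begin{align}
    S_{r,s}(a)-q^rS_{r,s}(a+1)&=S_{r-1,s}(a),\label{eq:up}\\
    S_{r,s}(a)-q^sS_{r,s}(a-1)&=S_{r,s-1}(a).\label{eq:down}
  \end{align}
  Moreover,
  \begin{equation}\label{eq:zero}
    S_{L-1,L}(-1)=\sum_{k\in\Z}\frac{(-1)^kq^{(n+2)\binom k2}}{(q;q)_{L-1+k}(q;q)_{L-k}}=0,\qquad
    S_{L,L-1}(n+1)=\sum_{k\in\Z}\frac{(-1)^kq^{(n+2)\binom{k+1}2}}{(q;q)_{L+k}(q;q)_{L-1-k}}=0,
  \end{equation}
  because the summands change sign under $k\mapsto1-k$ and $k\mapsto-1-k$, respectively.

  Put $t=q^L$. By \eqref{eq:down}, \eqref{eq:up} and \eqref{eq:zero}, the following two sums telescope:
  \begin{align*}
    \sum_{j=0}^{i}t^{i-j}S_{L-1,L-1}(j)&=\sum_{j=0}^{i}t^{i-j}\bigl(S_{L-1,L}(j)-tS_{L-1,L}(j-1)\bigr)=S_{L-1,L}(i),\\
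    \sum_{j=i+1}^{n}t^{j-i}S_{L-1,L-1}(j)&=\sum_{j=i+1}^{n}t^{j-i}\bigl(S_{L,L-1}(j)-tS_{L,L-1}(j+1)\bigr)=tS_{L,L-1}(i+1).
  \end{align*}
  (When $i=n$, the second line reads $0=0$.) By \eqref{eq:up} and \eqref{eq:down} with $r=s=L$, the right-hand sides add up to
  \[
    \bigl(S_{L,L}(i)-tS_{L,L}(i+1)\bigr)+t\bigl(S_{L,L}(i+1)-tS_{L,L}(i)\bigr)=(1-t^2)S_{L,L}(i).\qedhere
  \]
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem \ref{th:finite}]
  We have $S_{0,0}(i)=1$ for all $i$. Propositions \ref{prop:rec} and \ref{prop:sum} then give, by induction on $L$,
  \[
    F_L(i)=(q^2;q^2)_L\,S_{L,L}(i)\qquad\text{and}\qquad F_L^{\geq}(i)=\frac{F_L(i)}{(q;q)_L}\qquad(0\leq i\leq n).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
  Since $1\leq i+1\leq n+1$, the exponent $(n+2)\binom k2+(i+1)k$ is at least $|k|$ for every $k\in\Z$. So only the terms with $|k|\leq m$ contribute to the coefficient of $q^m$ in \eqref{eq:finite}, and we may let $L\to\infty$ term by term:
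  $$
  \lim_{L\to\infty}F_L(i)=\frac{(q^2;q^2)_\infty}{(q;q)_\infty^2}\sum_{k\in\Z}(-1)^kq^{(n+2)\binom k2+(i+1)k}
  =\frac{(q^{i+1},q^{n-i+1},q^{n+2};q^{n+2})_\infty}{(q;q^2)_\infty(q;q)_\infty}.
  $$
  The second equality uses Theorem \ref{th:jtp} with $x=q^{n+2}$ and $z=q^{i+1}$, together with $(q;q)_\infty=(q;q^2)_\infty(q^2;q^2)_\infty$. By \eqref{eq:limit}, this is \eqref{eq:main1}. As $F_L^{\geq}(i)=F_L(i)/(q;q)_L$, dividing by $(q;q)_\infty$ gives \eqref{eq:main2}.
\end{proof}

\section{Conclusion}

The argument is short because of the absolute values in the difference conditions. They make the transfer matrix in \eqref{eq:rec} the matrix $(t^{|i-j|})$ of Kac, Murdock and Szeg\H{o} \cite{KMS53}, whose inverse is well known to be tridiagonal, and our two telescoping sums are a form of that fact. The size $n+1$ of the set of colours enters only through the two boundary conditions \eqref{eq:zero}, at $-1$ and $n+1$. The distance between these two points is the modulus $n+2$ of the products.

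We have dealt with the partition identities of \cite{DHK25}, and not with the non-specialised character formulas which are also derived there. Our proof involves cancellation, so it does not provide a bijection either. It would be interesting to know whether the path sums of \cite{Han26} in higher rank can be evaluated in an equally direct way.

\end{document}
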